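\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{oprob}[lemma]{Open problem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\B}{\{0,1\}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\Cover}{\operatorname{Cover}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight bounds on stretching demi-bits\\ (and relativized answers to Rudich's questions)}
\author{Claude}
\date{Autonomous unpublished manuscript}

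\begin{document}
\maketitle

\begin{abstract}
A generator $g:\B^k \to \B^m$ is \emph{demi-hard} if no small nondeterministic circuit accepts a noticeable fraction of $\B^m$ while rejecting every output of $g$. The case $m=k+1$ is called a \emph{demi-bit}. Rudich (RANDOM 1997) asked whether a demi-bit yields a super-bit, a demi-hard function generator, or a barrier to nondeterministic natural proofs. Each of these requires stretching the demi-bit, and the longest output obtained so far is $k+k^{1-\Omega(1)}$, by Tzameret and Zhang (ITCS 2024).

We determine how far relativizing proofs can stretch a demi-bit.
\begin{itemize}
\item A demi-bit of hardness $2^{\beta n}$ can be stretched to length $(1+\beta/40)k$. This is optimal up to the constant: for every small $\beta>0$ there is an oracle with such a demi-bit, relative to which every generator of length $(1+7\beta)k$ is broken in polynomial size.
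\item There is an oracle with a demi-bit of subexponential hardness, relative to which the length $k+k^{1-\Omega(1)}$ cannot be improved.
\end{itemize}
It follows that all three of Rudich's questions have a negative answer relative to an oracle. We also give an oracle relative to which demi-hard generators of any prescribed polynomial length exist, while \emph{deterministic} natural proofs work against exponential-size circuits and one-way functions do not exist.

The separations adapt an iterative coordinate-fixing argument that Ron-Zewi, Shaltiel and Varma developed to prove lower bounds on local list-decoders.
\end{abstract}

\section{Introduction}

We give matching upper and lower bounds on the stretch that relativizing proofs can obtain from a demi-bit.

\subsection{Demi-bits}

One-way functions rule out natural proofs of circuit lower bounds \cite{RR97}. Rudich \cite{Rud97} extended this barrier to properties that are recognized nondeterministically, and for this purpose he defined two primitives.

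\begin{definition}[Demi-bits and super-bits \cite{Rud97}]
A nondeterministic circuit $A$ \emph{refutes} $g:\B^k\to\B^m$ \emph{with density $\delta$} if it accepts at least a $\delta$ fraction of $\B^m$ and rejects all of $\Range(g)$. The default is $\delta=1/2$. The \emph{demi-hardness} of $g$ is the least $S$ such that some nondeterministic circuit of size at most $S$ refutes $g$ with density $1/S$.

A \emph{generator of length $m(k)>k$} is a family of functions $g:\B^k\to\B^{m(k)}$ with polynomial-size circuits. It is \emph{demi-hard} if, for some $\epsilon>0$ and all large $k$, its demi-hardness is at least $2^{k^\epsilon}$. A \emph{demi-bit} is a demi-hard generator of length $k+1$. A \emph{super-bit} is defined in the same way, except that the adversary only has to achieve $\Pr[A(U_{k+1})=1]-\Pr[A(g(U_k))=1]\ge 1/S$.
\end{definition}

A demi-hard generator is thus a hitting set generator that works against nondeterministic circuits larger than the generator itself. Such generators have recently been used to prove hardness of range avoidance and to construct proof complexity generators \cite{Ila25,RWZ26,LRZ26,Kra26}.

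Rudich showed that a super-bit can be stretched into a function generator, and so excludes nondeterministic natural proofs. For the weaker primitive he left the following questions, which are Problems 1, 3 and 4 of his paper.

\begin{oprob}[Rudich \cite{Rud97}]\label{op:rudich}
Suppose that a demi-bit exists.
\begin{enumerate}
\item Does a super-bit exist?
\item Does a demi-hard pseudorandom function generator exist?
\item Are natural properties that are recognized by nondeterministic circuits of quasipolynomial size, and are useful against $\mathsf{P/poly}$, ruled out?
\end{enumerate}
\end{oprob}

His Problem 2 asked whether one demi-bit gives two. Tzameret and Zhang \cite{TZ24} solved it, and reached length $k+k^{c}$ for every constant $c<1$. Their proof relativizes. To our knowledge, no longer output has been obtained from an arbitrary demi-bit (see also \cite{Kra26}), and no obstacle to obtaining one was known.

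\subsubsection{Bounds on the stretch}

\paragraph{Exponential hardness.}
Our first result gives linear stretch. It holds in the unrelativized world and relative to every oracle.

\begin{theorem}[Linear stretch]\label{thm:pos}
Let $0<\beta\le 1$. If there is a demi-bit with demi-hardness at least $2^{\beta n}$ for all large $n$, then there is a generator that, for all large $k$, has length at least $(1+\beta/40)k$ and demi-hardness at least $2^{\beta k/40}$.
\end{theorem}

For ordinary pseudorandom generators, one could now iterate and reach any polynomial length. Our main result shows that for demi-bits, relativizing proofs cannot go further than Theorem~\ref{thm:pos} by more than a constant factor.

\begin{theorem}[Tight limitation for exponential hardness]\label{thm:main}
For every $0<\beta\le 1/50$ there is an oracle relative to which:
\begin{itemize}
\item There is a polynomial-time demi-bit with demi-hardness at least $2^{\beta n}$ for all large $n$.
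\item Every generator of length at least $(1+7\beta)k$ is refuted, for all large $k$, by a nondeterministic circuit of size $\poly(k)$, with density $1-2^{-\Omega(k)}$.
\end{itemize}
More generally, for all integers $c,d\ge1$ and every $\gamma>0$, there is an oracle relative to which some polynomial-time generator of length $cn^d+1$ has demi-hardness $2^{\Omega(n)}$, while every generator of length at least $(1+\gamma)ck^d$ is refuted as above.
\end{theorem}

The second part says that the assumptions form a strict hierarchy according to their length. For example, the generators of length above $10n$ that are assumed in \cite{LRZ26} cannot be obtained from generators of length $9n$ by a relativizing proof.

\paragraph{Subexponential hardness.}
Rudich's definition only asks for hardness $2^{n^\epsilon}$. In this regime the theorem of Tzameret and Zhang turns out to be optimal.

\begin{theorem}[Tight limitation for subexponential hardness]\label{thm:subexp}
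There is an oracle relative to which a polynomial-time demi-bit exists, and every generator of length $k+\Delta(k)$ with $\Delta(k)\ge10$ is refuted in size $2^{O(\log^2k+(k/\Delta)^2)}$. In particular, relative to this oracle every demi-hard generator has length $k+k^{1-\Omega(1)}$.
\end{theorem}

\subsection{Super-bits and natural proofs}

A \emph{natural property against size $t(\ell)$} is a set that, for all large $\ell$, contains at least half of the truth tables of $\ell$-bit functions, contains no function with circuits of size $t(\ell)$, and is recognized by circuits of size $\poly(2^\ell)$. We call it deterministic or nondeterministic according to the type of these circuits.

\begin{corollary}[Relativized answers to Open Problem~\ref{op:rudich}]\label{cor:rudich}
There is an oracle relative to which a demi-bit of hardness $2^{\Omega(n)}$ exists, super-bits and demi-hard function generators do not exist, and there is a nondeterministic natural property against size $\Omega(2^\ell/\ell)$.
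\end{corollary}

One might hope that demi-bits, perhaps with a long output, at least imply standard cryptography or the original barrier of \cite{RR97}. This also fails relative to an oracle.

\begin{theorem}[Deterministic refuters]\label{thm:det}
For all integers $c,d\ge1$ there are a constant $C_0$ and an oracle relative to which:
\begin{itemize}
\item Some polynomial-time generator of length $cn^d+1$ has demi-hardness $2^{\Omega(n/\log n)}$.
\item Every generator of length at least $C_0(k\log k)^d$ is refuted, for all large $k$, by a deterministic circuit of size $\poly(k)$.
\end{itemize}
Relative to this oracle there is a deterministic natural property against size $2^{\ell/d}/\ell^3$, and no one-way function is secure against polynomial-size circuits.
\end{theorem}

\begin{remark}[The scope of the limitations]
In our relativized worlds all circuits have oracle gates. The refuted generators may contain advice that depends arbitrarily on the oracle, and they may query the part of the oracle that is used to refute them. The theorems therefore rule out black-box proofs with an efficient construction and a nonuniform, nondeterministic reduction. They do not refute Rudich's implications in the unrelativized world. Doing that would require proving that demi-bits exist.
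\end{remark}

\subsection{More related work}

\paragraph{Lower bounds for procedures with advice.}
Our method comes from the lower bounds of Ron-Zewi, Shaltiel and Varma \cite{RSV21} on local list-decoders and hard-core predicates, which build on \cite{SV10,GSV18}. Fixing a few coordinates in order to neutralize advice is also the idea behind presampling \cite{Unr07,CDGS18}. Those results control a computation on average. A refuter must reject the output of \emph{every} seed, so we need a different statement (Lemma~\ref{lem:fix}).

\paragraph{Relativized worlds.}
The closest separations concern deterministic adversaries. Ren and Santhanam \cite{RS22} give worlds in which the average-case complexity of the minimum circuit size problem differs at the thresholds $2^{n/2}$ and $2^{n/4}$. This compares two particular generators, whereas our theorems cover all generators of a given length. Hirahara and Nanashima \cite{HN22} give a world in which $\mathsf{NP}$ is easy on average for error-prone algorithms and hard for errorless ones. Their world has auxiliary-input pseudorandom functions, and hence no natural proofs. The layered oracle in Section~\ref{sec:det} follows a pattern used there and in \cite{Wee06,Imp11}.

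\paragraph{Transformations of demi-hard generators.}
Hashing, shifting and projecting the output have been used to turn demi-hard generators into proof complexity generators \cite{RWZ26,Ila25,LRZ26}. These operations consume stretch. The proof of Theorem~\ref{thm:pos} uses shifts, in the spirit of \cite{Ila25}, together with the inner-product hard-core bits of Goldreich and Levin \cite{GL89}.

\subsection*{Open problems}
\begin{enumerate}
\item Can the length $k\log k$ in Theorem~\ref{thm:det} (for $d=1$) be reduced to $2k$?
\item Can a non-relativizing argument stretch every demi-bit to length $2k$?
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec:tech} is an informal overview, and Section~\ref{sec:prelim} sets up the model. The fixing lemma is proved in Section~\ref{sec:fix}. It is applied in Section~\ref{sec:nondet} (Theorems~\ref{thm:main} and~\ref{thm:subexp}, and Corollary~\ref{cor:rudich}) and in Section~\ref{sec:det} (Theorem~\ref{thm:det}). Section~\ref{sec:pos} proves Theorem~\ref{thm:pos}.

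\section{Techniques}\label{sec:tech}

The later sections do not depend on this overview.

\subsection{An adversary made from a noisy copy}

In \cite{RSV21}, a decoder is given a noisy copy of the encoding of a random message. Light noise leaves a word that the decoder must handle, and full noise leaves a word that is independent of the message. We apply this idea to a random function $G:\B^n\to\B^{n+1}$, and arrange for a single noisy copy to have both properties.

Mark each input independently with a tiny probability $p$, so that the set $P$ of marked inputs has size about $2^{\beta n}$. Erase the values of $G$ on $P$, and build the refuter from what remains. The refuter is then independent of $G|_P$. No small circuit can use it to refute $G$, because such a circuit would have to avoid all the random strings in $G(P)$. The difficulty is to show that the erased copy still suffices to refute every long generator $C^G$.

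\subsection{Warmup: generators without advice}

Suppose that $C$ has $k$ inputs, makes $s$ queries, and is chosen independently of $P$. A given seed meets $j$ erased entries with probability at most $(sp)^j$. So we expect at most $2^k(sp)^j$ such seeds, and none when $j$ is much larger than $k/n$. For each of them, try all $2^{(n+1)j}$ ways of filling in the erasures. This covers the range of $C^G$ by roughly
\[
2^k\,(sp\cdot 2^{n+1})^{j}\;\approx\;2^k\,2^{\beta nj}\;\le\;2^{(1+O(\beta))k}
\]
strings. If the output is longer than $(1+O(\beta))k$, the complement of this cover is a refuter.

\subsection{Fixing coordinates}

A generator with advice can know marked inputs and query them on every seed. Ron-Zewi, Shaltiel and Varma face a similar problem when their decoder may query a small exceptional set of coordinates. Naming that set is too expensive when the universe is huge, so they argue iteratively. Either the decoder rarely hits the set, and a direct argument applies, or some coordinate of the set is predictable and can be fixed at a price that does not depend on the size of the universe. The second case cannot occur too many times.

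We use this dichotomy. If $C$ hits $P$ no more often than in the warmup, we are done. Otherwise we fix the marked entries that it finds, by hardwiring them, and repeat. We pay only for the seed that leads to these entries. To bound the number of rounds, we view $C$ as a gambler who bets that its queries are marked. Each round multiplies the gambler's expected capital by a constant, and $b$ bits of advice can account for a factor of only about $2^b$. So the process stops after $O(b)$ rounds. (The other method of \cite{RSV21}, a reduction to constant-depth circuits, is not needed here.)

\subsection{Generators that query the refuter}

Once the refuter is part of the oracle, a generator might use it to locate $P$. We prevent this by making the refuter answer only when its query includes a witness from a sparse random set. A nondeterministic circuit can guess a witness. For a generator, a successful query is just one more marked entry, and the same analysis applies to it. In Theorem~\ref{thm:det} there are no witnesses. Instead we use nested sets $P_1\supseteq P_2\supseteq\cdots$, and refute larger circuits using sparser sets.

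\subsection{Stretching by list-decoding}

The count above allows about $\beta n$ extra bits for each call to the demi-bit $b$. To attain this, we append to $b(x)$ a random vector $r$ and the inner product $\ip{r}{x}$ over a large field. A refuter then certifies statements of the form ``no preimage $x$ of $y$ has $\ip{r}{x}=v$''. From these statements we decode a short list that contains every preimage of $y$, and check the list directly. This is useful only if the refuter helps on strings $y$ outside $\Range(b)$, which we ensure by shifting $b(x)$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base 2, and $U_m$ is the uniform distribution on $\B^m$.

\paragraph{Oracle circuits.}
An oracle $O$ assigns to each query $u$ an answer $O(u)\in\B^{\len(u)}$, where $\len(u)\ge1$ is fixed in advance and polynomially bounded. An oracle gate receives $(u,i)$ and returns the $i$'th bit of $O(u)$, or $0$ if there is no such bit. Thus $O$ is an ordinary language. Size counts inputs, outputs, gates and wires, and fixing an input to a constant does not increase it. A circuit of size $s$ has a description of $O(s\log s)$ bits, from which a universal oracle circuit of size $\poly(s)$ can evaluate it. Each of its computations makes at most $s$ queries, each of length at most $s$.

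\paragraph{Second moment.}
Let $X$ be a sum of indicator variables, any two of which have covariance at most $0$. Then $\operatorname{Var}X\le\Exp X$, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr[X=0]\le 1/\Exp X,\qquad \Pr[X<\Exp X/2]\le 4/\Exp X .
\end{equation}

\paragraph{Random answers cannot be refuted.}

\begin{lemma}\label{lem:hard}
Let $S$ be a sufficiently large integer, and let $P$ be a set of at least $S^4$ queries with $m$-bit answers. Fix the answers to all other queries of length at most $S$, and choose the answers on $P$ uniformly and independently. Except with probability $2^{-S}$, every nondeterministic oracle circuit of size at most $S$ that accepts at least a $1/S$ fraction of $\B^m$ accepts $O(u)$ for some $u\in P$.
\end{lemma}

\begin{proof}
Split $P$ into $2S$ blocks, each of size at least $S^3/4$, and fix a circuit $A$. For a block $Q$, let $Y_Q$ be the set of strings on which $A$ has an accepting computation with no query in $Q$. This set does not depend on the answers on $Q$. So the probability that $Y_Q$ has density at least $1/(2S)$ and contains no $O(u)$ with $u\in Q$ is at most $(1-\frac1{2S})^{S^3/4}\le e^{-S^2/8}$.

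Suppose that $A$ accepts a $1/S$ fraction of the strings, and choose one accepting computation for each. Every computation avoids at least half of the blocks, so some $Y_Q$ has density at least $1/(2S)$. A union bound over the $2S$ blocks and the $2^{O(S\log S)}$ circuits completes the proof.
\end{proof}

\section{Covering the range of a circuit from an erased oracle}\label{sec:fix}

In this section we are given an oracle $H$, a set $M$ of \emph{marked} queries, and a number $\cost(u)\ge0$ for each query $u$. A \emph{table} is an assignment of answers to finitely many queries.

\begin{definition}[Runs and covers]\label{def:cover}
Let $C$ be an oracle circuit with $k$ inputs, and let $T$ be a table. A \emph{run} $\pi$ consists of a seed $\sigma\in\B^k$ and an execution of $C(\sigma)$ in which:
\begin{itemize}
\item A query $u\in\dom T$ is answered by $T(u)$.
\item An unmarked query $u\notin\dom T$ is answered by $H(u)$.
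\item A marked query $u\notin\dom T$, which we call \emph{open}, is answered by an arbitrary string in $\B^{\len(u)}$. A repeated query gets the same answer.
\end{itemize}
Let $\cost(\pi)$ and $\len(\pi)$ be the sums of $\cost(u)$ and $\len(u)$ over the distinct open queries of $\pi$. Define $\Cover(C,T)$ to be the set of outputs of runs with $\cost(\pi)\le k+4$.
\end{definition}

Note that $\Cover(C,T)$ does not depend on the values of $H$ on $M$.

We say that an oracle $O$ is \emph{compatible} with a table $T_0$ if $O$ extends $T_0$, and $O(u)=H(u)$ for every $u\notin\dom T_0$, except possibly when $u$ is marked and $\len(u)=1$. The exception will allow one-bit answers that depend on $M$.

\begin{lemma}[Fixing lemma]\label{lem:fix}
Fix $H$, the costs, an oracle circuit $C$ of size $s$ with $k$ inputs, a table $T_0$, and an integer $r\ge1$. Mark each query $u$ independently with probability $p(u)$, where
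\[
p(u)\cdot2^{\cost(u)}\le \frac1{4s}\qquad\text{for all } u\notin\dom T_0 .
\]
Let $E$ be an upper bound on $\sum_{u\in U}(\len(u)-\cost(u))$ for all finite sets $U$ of total cost at most $k+4$ whose elements satisfy $u\notin\dom T_0$ and $p(u)>0$.

With probability at least $1-2^{-r}$ over $M$, the following holds. For every oracle $O$ compatible with $T_0$ there is a table $T$, obtained from $T_0$ by adding at most $rs$ queries of length at most $s$, such that
\[
\Range(C^O)\subseteq\Cover(C,T)\qquad\text{and}\qquad|\Cover(C,T)|\le2^{k+4+E}.
\]
\end{lemma}

Given $M$ and a compatible $O$, call a table \emph{legal} if it agrees with $O$ and is obtained from $T_0$ by adding at most $rs$ queries of length at most $s$. For a legal $T$, the true computation $C^O(\sigma)$ is a run, which we denote by $\pi_\sigma$. Define
\[
Z(T)=2^{-k}\sum_{\text{runs }\pi}2^{\cost(\pi)-\len(\pi)},\qquad
Z'(T)=2^{-k}\sum_{\sigma\in\B^k}2^{\cost(\pi_\sigma)} .
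\]
We first derive the lemma from the following claim.

\begin{claim}\label{clm:small}
With probability at least $1-2^{-r}$ over $M$, every compatible $O$ has a legal table $T$ with $Z(T)\le10$ and $Z'(T)\le10$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Take such a $T$. Since $Z'(T)\le10$, every seed has $2^{\cost(\pi_\sigma)}\le10\cdot2^k$. Hence $\cost(\pi_\sigma)\le k+4$, and $C^O(\sigma)\in\Cover(C,T)$. Every run of cost at most $k+4$ contributes at least $2^{-k-E}$ to $Z(T)$, so there are at most $10\cdot2^{k+E}$ such runs.
\end{proof}

To prove Claim~\ref{clm:small}, we consider a randomized gambler that knows $H$ and inspects $M$, but does not depend on $O$. It starts with capital $1$ and the table $T=T_0$, and plays $r$ rounds. In each round it picks a uniform seed $\sigma$, tosses a fair coin to choose between a \emph{faithful} and a \emph{free} round, and executes $C(\sigma)$. A query in $\dom T$ is answered by $T$, and a query that was already asked in this round gets its earlier answer. On any other query $u$, the gambler inspects whether $u\in M$.
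\begin{itemize}
\item If $u\notin M$, it answers $H(u)$.
\item If $u\in M$, it multiplies its capital by $2^{\cost(u)+1}$ and \emph{records} a value $v(u)$. This value is a fresh random bit if $\len(u)=1$, and is $H(u)$ otherwise. In a faithful round the gambler answers $v(u)$. In a free round it answers with an independent uniform string of length $\len(u)$.
\end{itemize}
At the end of the round, the recorded values are added to $T$. Let $V(M)$ be the expected final capital, over the gambler's coins.

\begin{claim}\label{clm:upper}
$\Exp_M[V(M)]\le2^r$.
\end{claim}

\begin{proof}
When $u$ is inspected for the first time, its mark is independent of everything that has happened so far, and $u\notin\dom T_0$. So the capital is multiplied in conditional expectation by at most $1+p(u)2^{\cost(u)+1}\le1+\frac1{2s}$. A marked query is never inspected again, and inspecting an unmarked query again leaves the capital unchanged. There are at most $rs$ inspections, and $(1+\frac1{2s})^{rs}\le e^{r/2}\le2^r$.
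\end{proof}

\begin{claim}\label{clm:lower}
Fix $M$ and a compatible $O$. If every legal table $T$ has $\max(Z(T),Z'(T))>10$, then $V(M)\ge5^r$.
\end{claim}

\begin{proof}
Call a round \emph{correct} if all the values recorded in it agree with $O$. Only one-bit values can be wrong, and each of them is right with probability $1/2$. Let $X_t$ be the factor by which round $t$ multiplies the capital if the round is correct, and $0$ otherwise. Condition on any history in which the first $t-1$ rounds are correct, so that the current table $T$ is legal.

In a free round, a run $\pi$ with $j$ open queries occurs with probability $2^{-k-\len(\pi)}$, and yields the factor $2^{\cost(\pi)+j}$. Given this run, the round is correct with probability at least $2^{-j}$. So the expectation of $X_t$ in a free round is at least $Z(T)$.

In a faithful round with seed $\sigma$, let $j$ be the number of open queries of $\pi_\sigma$. With probability at least $2^{-j}$, the gambler follows $\pi_\sigma$ and records only correct values. The factor is then $2^{\cost(\pi_\sigma)+j}$. So the expectation of $X_t$ in a faithful round is at least $Z'(T)$.

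The conditional expectation of $X_t$ is therefore at least $(Z(T)+Z'(T))/2\ge5$. By induction $\Exp[X_1\cdots X_r]\ge5^r$, and the final capital is at least $X_1\cdots X_r$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:small}]
By Claim~\ref{clm:upper} and Markov's inequality, $V(M)<4^r$ with probability at least $1-2^{-r}$. For such an $M$, the hypothesis of Claim~\ref{clm:lower} fails for every compatible $O$.
\end{proof}

\section{Limitations on stretching}\label{sec:nondet}

Theorems~\ref{thm:main} and~\ref{thm:subexp} are two settings of the parameters in the next lemma.

\begin{lemma}\label{lem:oracle}
Let $m(n)=cn^d+1$ for integers $c,d\ge1$. Let $\tau$ be a nondecreasing function with $0\le\tau(n)\le n/12$ for all $n\ge1$, and $\tau(n)\ge\log n$ for large $n$. Put $\kappa(n)=n-6\tau(n)$, and
\[
E(k,n_0)=\max\Big\{\sum_i\big(m(n_i)-\kappa(n_i)\big)\;:\;n_1,n_2,\ldots\ge n_0,\ \ \sum_i\kappa(n_i)\le k+4\Big\}.
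\]
There is an oracle relative to which:
\begin{enumerate}
\item Some polynomial-time generator of length $m(n)$ has demi-hardness at least $2^{\tau(n)}$ for all large $n$.
\item Let $s$ be sufficiently large, let $C$ be an oracle circuit of size $s$ with $k$ inputs, and let $\tau(n_0)\ge\log(4s)$. Then some nondeterministic oracle circuit of size $(s\,2^{n_0})^{O(1)}$ rejects every output of $C$, and rejects at most $2^{k+4+E(k,n_0)}$ strings in total.
\end{enumerate}
\end{lemma}

\subsection{Deriving the theorems from Lemma~\ref{lem:oracle}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\tau(n)=\beta n$ with $\beta\le1/50$. For a generator of size $s=\poly(k)$, take $n_0=\lceil\log(4s)/\beta\rceil$. The refuter then has size $\poly(k)$, and $n_0\to\infty$ as $k\to\infty$.

Consider a sequence $n_1,n_2,\ldots$ as in the definition of $E$, and let $N$ be its sum. Then $N\le N^*:=(k+4)/(1-6\beta)$, and the sequence has at most $N/n_0$ terms. Therefore
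\[
\sum_i\big(m(n_i)-\kappa(n_i)\big)\le cN^d+N/n_0-(1-6\beta)N .
\]
The right-hand side vanishes at $N=0$, and is positive and increasing for $N\ge1$. Substituting $N^*$ gives
\[
k+4+E(k,n_0)\le c(N^*)^d+N^*/n_0=(1+o(1))\cdot c\Big(\frac{k}{1-6\beta}\Big)^d .
\]
For $c=d=1$ the first part follows, since $1/(1-6\beta)\le1+6.9\beta$ when $\beta\le1/50$. For the second part, choose $\beta$ so that $(1-6\beta)^{-d}\le1+\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
Take $m(n)=n+1$ and $\tau(n)=\sqrt n/12$. Then $m(n)-\kappa(n)\le2\sqrt n$ and $\kappa(n)\ge n/2$, so $E(k,n_0)\le4(k+4)/\sqrt{n_0}$. For a generator of size $s=\poly(k)$, take
\[
n_0=\big\lceil\max\{144\log^2(4s),\ 64(k+4)^2/\Delta^2\}\big\rceil .
\]
Then $\tau(n_0)\ge\log(4s)$ and $E(k,n_0)\le\Delta/2$. The refuter has the stated size and rejects at most $2^{k+4+\Delta/2}\le2^{k+\Delta-1}$ strings. In particular, demi-hardness $2^{k^\epsilon}$ forces $\Delta=O(k^{1-\epsilon/2})$, for $0<\epsilon\le1$.
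\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rudich}]
Use the first oracle of Theorem~\ref{thm:main} with $\beta=1/50$. Every generator of length $2k$ is then refuted in polynomial size.

The first $2k$ values of a function generator with a $k$-bit key form such a generator, and a refuter for it also refutes the function generator.

Next, consider the map that takes a description of an $\ell$-input oracle circuit of size at most $t$, padded to $k=2^{\ell-1}$ bits, to its truth table. This is possible for some $t=\Omega(2^\ell/\ell)$. The map has size $\poly(k)$ and length $2k$, and the set accepted by its refuter is the required natural property.

Finally, we recall the hybrid argument of \cite{Rud97}. Given a generator $g$ of length $k+1$ and a seed $\sigma_0$, let $(e_j,\sigma_j)=g(\sigma_{j-1})$ with $e_j\in\B$, and output $(e_1,\ldots,e_k,\sigma_k)$. Let $A$ refute this generator. Let $W_j$ be the distribution of the output when $e_1,\ldots,e_j,\sigma_j$ are uniform and the rest is computed using $g$. Then $A$ accepts $W_0$ with probability $0$ and $W_k$ with probability at least $1/2$. So the acceptance probability grows by at least $1/(2k)$ from some $W_{j-1}$ to $W_j$. Fix $e_1,\ldots,e_{j-1}$ so as to preserve this gap. This gives a nondeterministic circuit of polynomial size that accepts $U_{k+1}$ more often than $g(U_k)$ by $1/(2k)$. Hence $g$ is not a super-bit.
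\end{proof}

\subsection{Proof of Lemma~\ref{lem:oracle}}

For each $n\ge1$ the oracle has two disjoint kinds of queries of \emph{level} $n$:
\begin{itemize}
\item A \emph{$G$-query} is a string $x\in\B^n$. Its answer has $m(n)$ bits.
\item An \emph{$R$-query} is a pair $(q,w)\in\B^n\times\B^n$. Its answer has one bit.
\end{itemize}
All other strings are answered by $0$ and are never marked.

Choose every $G(x)\in\B^{m(|x|)}$ uniformly and independently. Independently of $G$, mark each query of level $n$ with probability $p_n=2^{5\tau(n)-n}$, independently of the others. The cost of such a query is $\kappa(n)$. Let $H$ answer $G$-queries by $G$ and $R$-queries by $0$. These choices determine the sets $\Cover(C,T)$ of Definition~\ref{def:cover}.

Fix an encoding $\langle C,T,z\rangle$ of a circuit, a table and a string, in which $z$ appears verbatim at the end. The oracle $O$ answers $G$-queries by $G$, and answers $R$-queries by
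\[
R(q,w)=1\iff(q,w)\text{ is marked, }\ q=\langle C,T,z\rangle,\ \text{ and }\ z\notin\Cover(C,T).
\]
The definition is not circular, because covers are defined from $H$ and $M$. The next two claims show that $O$ satisfies the lemma with probability $1$.

\begin{claim}
With probability $1$, the function $G$ satisfies the first item.
\end{claim}

\begin{proof}
Let $P$ be the set of marked $G$-queries of level $n$, and let $S=\lceil2^{\tau(n)}\rceil$. We have $\Exp|P|=2^{5\tau(n)}\ge n^5$ for large $n$. By \eqref{eq:cheb}, $|P|\ge2^{5\tau(n)}/2\ge S^4$ except with probability $4/n^5$.

Condition on $M$ and on all values of $G$ outside $P$. This determines every cover, and therefore all of $R$, while the values on $P$ remain uniform and independent. By Lemma~\ref{lem:hard}, except with probability $2^{-S}\le2^{-n}$, no circuit of size at most $S$ refutes $G$ on $\B^n$ with density $1/S$. The failure probabilities are summable over $n$, and the claim follows from the Borel--Cantelli lemma.
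\end{proof}

\begin{claim}
With probability $1$, the second item holds.
\end{claim}

\begin{proof}
Fix $G$. Consider all triples $(C,n_0,T_0)$ in which $C$ is a circuit of some size $s$, $\tau(n_0)\ge\log(4s)$, and $T_0$ is any table whose domain is the set of queries of level below $n_0$. Encode the triples by distinct binary strings, so that a triple has an encoding of length $b=(s\,2^{n_0})^{O(1)}$.

A query of level $n\ge n_0$ satisfies $p_n2^{\kappa(n)}=2^{-\tau(n)}\le1/(4s)$, and its answer has at most $m(n)$ bits. So Lemma~\ref{lem:fix} applies to each triple, with $E=E(k,n_0)$ and $r=2b$. The failure probabilities sum to at most $\sum_b2^b2^{-2b}<\infty$. Hence, with probability $1$, the conclusion of the lemma holds for all but finitely many triples.

The probability that some $q\in\B^n$ has no marked pair $(q,w)$ is at most $2^n\exp(-2^{5\tau(n)})$, which is also summable. So with probability $1$, every sufficiently long $q$ has a marked pair.

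Now let $C$ and $n_0$ be as in the second item, and let $T_0$ be the restriction of $O$ to levels below $n_0$. The oracle $O$ differs from $H$ only on marked $R$-queries, so it is compatible with $T_0$. If $s$ is large enough, we obtain a table $T$ of bit length $(s\,2^{n_0})^{O(1)}$ with $\Range(C^O)\subseteq\Cover(C,T)$ and $|\Cover(C,T)|\le2^{k+4+E(k,n_0)}$.

The refuter has $C$ and $T$ hardwired. On input $z$, it guesses $w$ and outputs $R(\langle C,T,z\rangle,w)$. It accepts exactly the strings outside $\Cover(C,T)$.
\end{proof}

\section{Deterministic refuters}\label{sec:det}

This section proves Theorem~\ref{thm:det}. Put $m(n)=cn^d+1$ and $\tau(n)=n/(4\log(2n))$.

\subsection{The oracle}

Let $s_i=2^{2^i}$. A circuit of size $s$ belongs to \emph{tier} $i\ge1$ if $s_{i-1}<s\le s_i$, and in that case $s_i<s^2$. Let $L(n)$ be the number of $i\ge1$ with $4s_i\le2^{\tau(n)}$. Note that $L(n)\le\log n$.

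As before, a $G$-query $x\in\B^n$ is answered by a uniform string $G(x)\in\B^{m(n)}$. Independently of $G$, choose nested sets
\[
\B^n=P_{n,0}\supseteq P_{n,1}\supseteq\cdots\supseteq P_{n,L(n)},
\]
by keeping each element at each step independently with probability $2^{-2\tau(n)}$. For $i>L(n)$ let $P_{n,i}=\emptyset$. Put $M_i=\bigcup_nP_{n,i}$, so that $M_1\supseteq M_2\supseteq\cdots$. A $G$-query $x\in\B^n$ has cost $\tau(n)$, and all other queries have cost $0$.

An \emph{$R$-query of tier $i$} is an encoding of $(C,T,z)$, where $C$ is a circuit of tier $i$, padded so that its length exceeds $s_i$. Strings that are neither $G$-queries nor $R$-queries are answered by $0$.

We define the answers to $R$-queries by induction on the tier. A circuit of tier $i$ only makes queries of length at most $s_i$. Every $R$-query of this length has a lower tier, so the oracle $O$ is already defined on all these queries. Let $\Cover_i(C,T)$ be the cover from Definition~\ref{def:cover}, with these answers as $H$ and with $M=M_i$. The query $(C,T,z)$ is answered by $1$ if and only if $z\notin\Cover_i(C,T)$.

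\subsection{Proof of Theorem~\ref{thm:det}}

\begin{claim}\label{clm:dep}
The answers to $R$-queries of tiers at most $i$ are determined by $M_1,\ldots,M_i$ and the values of $G$ outside $M_i$.
\end{claim}

\begin{proof}
The set $\Cover_i(C,T)$ depends only on $M_i$, on the values of $G$ outside $M_i$, and on answers of lower tiers. By induction, the latter depend on $G$ only outside $M_{i-1}\supseteq M_i$.
\end{proof}

\begin{claim}\label{clm:dethard}
With probability $1$, for all large $n$, the demi-hardness of $G$ on $\B^n$ exceeds $S=\lfloor2^{\tau(n)}/4\rfloor$.
\end{claim}

\begin{proof}
Let $P=P_{n,L(n)}$. Its expected size is $2^{n-2\tau(n)L(n)}\ge2^{n/2}$. By \eqref{eq:cheb}, for large $n$ we have $|P|\ge S^4$ except with probability $4\cdot2^{-n/2}$.

An $R$-query of length at most $S$ has a tier $i$ with $s_i<S$. For such a tier $i\le L(n)$, and so $P\subseteq M_i$. Condition on all the sets $M_i$ and on the values of $G$ outside $P$. By Claim~\ref{clm:dep}, this fixes the answers to all queries of length at most $S$ outside $P$. Now apply Lemma~\ref{lem:hard} and the Borel--Cantelli lemma.
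\end{proof}

\begin{claim}\label{clm:detref}
Let $C_0=3c\cdot9^d$. With probability $1$, for all large $k$ and every oracle circuit $C$ with $k$ inputs, size $s$ and tier $i$, there is a table $T$ of bit length $\poly(s)$ such that
\[
\Range(C^O)\subseteq\Cover_i(C,T)\qquad\text{and}\qquad|\Cover_i(C,T)|\le2^{C_0(k\log k)^d-1}.
\]
\end{claim}

\begin{proof}
Fix $C$, and let $b$ be the length of its description. Condition on $G$ and on $M_1,\ldots,M_{i-1}$. This fixes $O$ on all queries of length at most $s_i$. Let $H$ be any oracle with these answers, so that $C^O=C^H$.

Under this conditioning, the marks of $M_i$ are independent. A query $x\in P_{n,i-1}$ with $i\le L(n)$ is marked with probability $p(x)=2^{-2\tau(n)}$, and every other query has probability $0$. In the first case $p(x)2^{\cost(x)}=2^{-\tau(n)}\le1/(4s_i)\le1/(4s)$. So we may apply Lemma~\ref{lem:fix}, with $T_0$ empty and $r=2b$, to the compatible oracle $H$. The failure probabilities $2^{-2b}$ are summable over all circuits. Hence, with probability $1$, the conclusion holds for all but finitely many $C$.

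It remains to bound $E$. Suppose that $\sum_j\tau(n_j)\le k+4$ and that $k$ is large. Then every $n_j$ is at most $k^2$, and so
\[
N:=\sum_jn_j\le4\log(2k^2)\sum_j\tau(n_j)\le9k\log k .
\]
The corresponding answers have total length at most $cN^d+N\le2c(9k\log k)^d$, and we take this as $E$. For large $k$ we have $k+4+E\le C_0(k\log k)^d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Fix an oracle that satisfies Claims~\ref{clm:dethard} and~\ref{clm:detref}. The first item is Claim~\ref{clm:dethard}. For the second item, hardwire $C$ and $T$, and on input $z$ make the single $R$-query $(C,T,z)$. Since $s_i<s^2$, this circuit has size $\poly(s)$.

Oracle circuits of size $2^{\ell/d}/\ell^3$ have descriptions of length $k=\Theta(2^{\ell/d}/\ell^2)$, and $(k\log k)^d=o(2^\ell)$. So the map from descriptions to truth tables has a deterministic refuter, which gives the natural property.

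By the relativizing theorem of \cite{HILL99}, a one-way function secure against polynomial-size circuits yields a generator of length $k^{d+1}$ that is pseudorandom against polynomial-size circuits. A deterministic refuter would distinguish this generator from uniform, so no such function exists.
\end{proof}

\section{Linear stretch from exponential hardness}\label{sec:pos}

Theorem~\ref{thm:pos} follows from the next lemma. Its proof uses the demi-bit and the refuter only as subroutines, and so it relativizes.

\begin{lemma}\label{lem:stretch}
Let $b:\B^n\to\B^{n+1}$ have a circuit of size $s$, and let $3\le t\le n$. There is a function $g$, with a circuit of size $s+\poly(n)$, that maps $k'\le3n+3t+1$ bits to $k'+t+1$ bits and has the following property. If the demi-hardness of $g$ is at most $2^{t-3}$, then $b$ is refuted with density $1/4$ in size $2^{8t}\cdot s\cdot\poly(n)$.
\end{lemma}

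\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Given a large $k$, let $n=\lfloor k/4\rfloor$ and $t=\lfloor\beta n/9\rfloor$. Then $k'\le k$ and $2^{8t}\cdot\poly(n)<2^{\beta n}$. So the function $g$ of the lemma has demi-hardness above $2^{t-3}$, and $t-3\ge\beta k/40$. Copy the remaining $k-k'$ seed bits to the output. This does not decrease the demi-hardness, because in any refuter these bits can be fixed without lowering the density.
\end{proof}

\subsection{The construction}

Identify $\B^{n+1}$ with the field $F=\mathrm{GF}(2^{n+1})$, and let $I\subseteq F$ be the set of strings supported on the first $t$ coordinates. Let $K$ be the field of size $q=2^{2t}$, and let $D=\lceil n/(2t)\rceil$. We view $x\in\B^n$, padded with zeros, as a vector in $K^D$. For $x\in\B^n$, $i\in I$, $z\in F$ and $r\in K^D$, define
\[
g(x,i,z,r)=\big(b(x)+z\cdot i,\ \ z,\ \ r,\ \ \ip{r}{x}\big).
\]
The seed has $k'=2n+1+t+2tD\le3n+3t+1$ bits, and the output has $k'+t+1$ bits.

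\subsection{Proof of Lemma~\ref{lem:stretch}}

Let $A$ be a nondeterministic circuit of size at most $2^{t-3}$ that refutes $g$ with density $\delta=2^{3-t}$. Call $(u,z)\in F^2$ \emph{good} if $A$ accepts $(u,z,r,v)$ for at least a $\delta/2$ fraction of the pairs $(r,v)\in K^D\times K$. At least a $\delta/2$ fraction of all pairs $(u,z)$ are good. Let $Y$ be the set of $y\in F$ such that $(y+zi,z)$ is good for some $z\in F$ and $i\in I$.

\begin{claim}\label{clm:Y}
The set $Y\setminus\Range(b)$ has density at least $1/4$ in $F$.
\end{claim}

\begin{proof}
We use two-point sampling \cite{CG89}. Let $\mu$ be the density of $F\setminus Y$, and assume that $\mu>0$. For uniform $(u,z)$, the $2^t$ points $u+zi$ with $i\in I$ are uniform and pairwise independent. If $(u,z)$ is good then they all lie in $Y$, since $F$ has characteristic $2$. By \eqref{eq:cheb}, $\delta/2\le1/(\mu2^t)$, and so $\mu\le1/4$. The range of $b$ has density at most $1/2$.
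\end{proof}

\begin{claim}\label{clm:list}
Let $W\subseteq K^j\times K$ have density at least $\delta/2$. At most $2q/\delta\le2^{3t}$ affine functions $f:K^j\to K$ have a graph that is disjoint from $W$.
\end{claim}

\begin{proof}
Suppose that there are $L\ge1$ such functions. For uniform $(r,v)$, let $X$ count those with $f(r)=v$. Each event has probability $1/q$. Two distinct affine functions agree on at most a $1/q$ fraction of $K^j$, so two such events hold together with probability at most $1/q^2$. Since $X=0$ on $W$, \eqref{eq:cheb} gives $\delta/2\le q/L$.
\end{proof}

We now describe a refuter $A'$ for $b$. It extends a list of candidate preimages one coordinate at a time, as in the list-decoders of \cite{GL89,GRS00}. On input $y$, it proceeds as follows.
\begin{enumerate}
\item Guess $z\in F$ and $i\in I$, and set $u=y+zi$. Let $\Lambda_0$ contain only the empty vector.
\item For $j=1,\ldots,D$, guess a list $\Lambda_j\subseteq K^j$ of size at most $2^{3t}$ and a vector $r''\in K^{D-j}$. For every $a\in(\Lambda_{j-1}\times K)\setminus\Lambda_j$ and every $w\in K$, guess $r'\in K^j$ together with an accepting computation of $A$ on
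\[
\big(u,\ z,\ (r',r''),\ \ip{r'}{a}+w\big).
\]
\item Accept if all these computations are valid, and $b(x)\ne y$ for every $x\in\B^n$ whose padding lies in $\Lambda_D$.
\end{enumerate}
The circuit makes at most $D\cdot2^{7t}$ calls to $A$, at most $D\cdot2^{8t}$ comparisons of vectors, and at most $2^{3t}$ calls to $b$. Its size is therefore $2^{8t}\cdot s\cdot\poly(n)$.

\begin{claim}\label{clm:sound}
$A'$ rejects every $y\in\Range(b)$.
\end{claim}

\begin{proof}
Let $y=b(x)$, and consider any guesses that pass the second step. We show by induction that $a=(x_1,\ldots,x_j)\in K^j$ lies in $\Lambda_j$. If it does not, then $a\in(\Lambda_{j-1}\times K)\setminus\Lambda_j$. For $w=\ip{r''}{(x_{j+1},\ldots,x_D)}$, the string that $A$ accepted is $g(x,i,z,(r',r''))$. This is impossible, since $A$ refutes $g$. Hence $x\in\Lambda_D$, and the third step rejects.
\end{proof}

\begin{claim}\label{clm:complete}
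$A'$ accepts every $y\in Y\setminus\Range(b)$.
\end{claim}

\begin{proof}
Choose $z$ and $i$ so that $(u,z)$ is good. For each $j$, by averaging, there is an $r''$ such that
\[
W_j=\{(r',v)\in K^j\times K:\ A\text{ accepts }(u,z,(r',r''),v)\}
\]
has density at least $\delta/2$. Let $\Lambda_j$ be the set of $a\in K^j$ such that, for some $w\in K$, the graph of $r'\mapsto\ip{r'}{a}+w$ is disjoint from $W_j$. By Claim~\ref{clm:list}, $|\Lambda_j|\le2^{3t}$. For $a\notin\Lambda_j$, every $w$ has an $r'$ as required in the second step. The third step accepts because $y\notin\Range(b)$.
\end{proof}

Claims~\ref{clm:Y}, \ref{clm:sound} and~\ref{clm:complete} show that $A'$ refutes $b$ with density $1/4$, which proves Lemma~\ref{lem:stretch}. \qed

\end{document}
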